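# A Finite-Size Criterion for the Spectral Gap of Untruncated Pseudopotentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study Haldane pseudopotentials in the plane, without truncation, for bosons or fermions with any number of components. This class contains the parent Hamiltonians of all Laughlin, Halperin, Moore–Read and Read–Rezayi states. For each of them we prove that the gap conjecture is equivalent to an inequality for one finite matrix. Let $\delta_N$ be the gap for at most $N$ particles with angular momentum at most $N^2$. If $\delta_N\ge C/N$ for a single $N$, then the Hamiltonian has a gap comparable to $\delta_N$, uniformly in the particle number and the angular momentum. Moreover, $\delta_N$ converges to the uniform gap at an a priori rate, so the uniform gap is computable. The proofs avoid subsystem Hamiltonians and their edge states, and localize states by a smooth loss of particles instead.

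**Contents.** 1. Introduction. 2. Density and localization estimates. 3. Reduction to a disc. 4. Proof of the finite-size criterion. 5. Convergence of the finite-size gaps.

## 1 Introduction

Laughlin's wavefunction
$$
\Psi_q(z_1,\dots,z_n)\propto\prod_{i<j}(z_i-z_j)^q\,\prod_{j}e^{-|z_j|^2/2}
$$
is the basic model of a quantum Hall liquid at filling $1/q$ [1]. It is a zero-energy state of a non-negative pair interaction in the lowest Landau level, which penalizes relative angular momenta below $q$ [2,3]. Analogous few-body interactions exist for Halperin's multi-component states [4] and for the non-Abelian states of Moore–Read and Read–Rezayi [5,6]. The central conjecture about these *pseudopotentials* is that their positive spectrum stays away from zero as the particle number grows [7,8].

The first rigorous gaps were obtained for truncated models on thin cylinders and tori, by Nachtergaele, Warzel and Young [9] and by Warzel and Young [10,11]. In two dimensions, the fermionic case $q=3$ was settled in 2026 by computer-assisted sum-of-squares certificates [12,13,14]. Such certificates are sufficient conditions. Scheer and Khalaf expect their hierarchy to converge to the true gap, but do not prove this [14]. The certificates of [12,13] appear to saturate near half the numerically observed gap [13].

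The conjecture is not expected to hold for every $q$, because simulations indicate that $|\Psi_q|^2$ describes a crystal for $q\gtrsim70$ [15]. A theorem covering all pseudopotentials should therefore be a criterion that separates the gapped ones from the gapless ones. For frustration-free spin systems of finite range, this role is played by the finite-size criteria of Knabe [16] and of Gosset and Mozgunov [17]; see also [18,19,20]. They do not apply to untruncated pseudopotentials. The interaction terms fail to commute at all distances, and restricting the Hamiltonian to a region can create low-lying edge states, as happens already in the truncated model of [10].

This paper proves a necessary and sufficient finite-size criterion for untruncated pseudopotentials in two dimensions. Its threshold is the inverse area of the finite system, as in [17].

### 1.1 Main results

The one-particle space is $\mathfrak h=\ell^2(\mathbb N_0)\otimes\mathbb C^d$. Its basis vectors $e_{j\sigma}=e_j\otimes\sigma$ represent the Landau orbitals $z^je^{-|z|^2/2}$ with a component index $\sigma$. We write $be_j=\sqrt j\,e_{j-1}$ and $\ell=b^*b$.

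Fix $p\ge2$. On $\mathfrak h^{\otimes p}$, the operator $c=p^{-1/2}(b_1+\dots+b_p)$ lowers the angular momentum of the center of mass. It induces a factorization $\mathfrak h^{\otimes p}\cong\ell^2(\mathbb N_0)\otimes\ker c$. A *pseudopotential* is an operator $W=1\otimes w$ with the following properties, for some integer $l\ge1$ and some $\kappa>0$.

1. The operator $w\neq0$ satisfies $0\le w\le1$ and commutes with $\ell_1+\dots+\ell_p$. Its range consists of symmetric vectors (bosons) or antisymmetric vectors (fermions) of angular momentum at most $l$.
2. In the bosonic case, $w\ge\kappa\,|e_{0\sigma}^{\otimes p}\rangle\langle e_{0\sigma}^{\otimes p}|$ for every $\sigma$.

The Hamiltonian on the bosonic or fermionic Fock space $\mathcal F$ over $\mathfrak h$ is
$$
H=\sum_{i_1<\dots<i_p}W_{i_1\dots i_p}.
$$
The Laughlin and Halperin Hamiltonians have $p=2$. The Read–Rezayi Hamiltonian of level $k$ has $p=k+1$, and $k=2$ is the Moore–Read case. The Gaffnian Hamiltonian [21] is also included.

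The operator $H$ commutes with the particle number $\mathcal N$ and the total angular momentum $\mathcal L$. Their joint eigenspaces $\mathcal F_{n,m}$ are finite dimensional. Let $P$ be the projection onto $\ker H$, and define
$$
\gamma:=\inf\big(\operatorname{spec}H\setminus\{0\}\big),\qquad
\delta_N:=\min\Big(\operatorname{spec}\Big(H\restriction\bigoplus_{n\le N,\ m\le N^2}\mathcal F_{n,m}\Big)\setminus\{0\}\Big).
$$
We always take $N\ge\max\{p,l\}$, so that $\gamma\le\delta_N\le1$. The gap conjecture is the statement $\gamma>0$, and $\delta_N$ is the gap of a finite matrix.

Throughout, $C$ denotes a constant that depends only on $p,d,l,\kappa$ and may change from line to line. All constants can be computed from the proofs.

**Theorem 1.1 (Finite-Size Criterion).** *There is a constant $C$ such that, if $\delta_N\ge C/N$ for one value of $N$, then*
$$
\gamma\ge\delta_N/C>0 .
$$

The proof is given in Subsection 4.2. Since $\delta_N\ge\gamma$, the hypothesis is also necessary for a gap. The second result says that the finite-size gaps determine the value of $\gamma$, with an error bound that does not require any knowledge of $\gamma$.

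**Theorem 1.2 (Convergence of the Gap).** *There is a constant $C$ such that, for all $N$,*
$$
0\le\delta_N-\gamma\le CN^{-1/7}.
$$

This theorem and the following consequences are proved in Subsection 5.2.

**Corollary 1.3 (Dichotomy, Computability and Stability).**

1. *Either $\gamma>0$, or $\delta_N\le C/N$ for all $N$. In particular, any lower bound of order $N^{-a}$ with $a<1$ implies a uniform gap.*
2. *If $w$ has algebraic matrix elements, then $\gamma$ can be computed to any prescribed accuracy. If the gap conjecture holds for $w$, then a finite computation proves it.*
3. *Let $w_t$ be a continuous family of pseudopotentials with the same $p,d,l,\kappa$. If $\dim(\ker H_t\cap\mathcal F_{n,m})$ is independent of $t$ for all $n,m$, then $\gamma_t$ is continuous in $t$.*

Part 1 shows that no pseudopotential has a gap closing like the inverse diameter $N^{-1/2}$ of the system, which is the behavior of a linearly dispersing mode. Part 2 contrasts with the situation for general quantum spin systems, whose bulk gap is not computable from below [22].

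The threshold $1/N$ is the scale of a quadratically dispersing mode, such as the spin wave of a quantum Hall ferromagnet. We therefore expect it to be optimal, but do not prove this. The exponent $1/7$ is not optimized.

We do not verify the criterion at any new filling. The constants produced by our estimates are large, and positivity of $\gamma$ for the Moore–Read state or at filling $1/5$ is not decided here.

### 1.2 Particle loss and the proof strategy

Suppose that $H$ has a small positive eigenvalue $E$ in a sector with very many particles. We want to turn its eigenvector into a low-energy state in a disc of area $Q\approx N/C$. The difficulty is that, inside any fixed disc, the eigenvector is almost a zero mode. Cutting this zero mode at the boundary can cost far more energy than the excitation we wish to detect. We proceed in three steps.

1. Averaging over translations gives a disc in which the excitation has local energy at most $C(E+1/Q)$ (Section 2).
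2. We delete particles with a probability that grows smoothly from $0$ to $1$ across an annulus. The first-order error vanishes because the interaction conserves angular momentum. The remaining energy cost is only $C/Q$ times the squared norm of the state (Subsection 3.1).
3. We repeat the deletion on a sequence of shrinking discs and discard the zero-energy component each time. Discarding it does not change the excitation. If the gap exceeds $C/Q$, the cost of deletion contracts at every step and ends up proportional to the weight of the excitation (Subsection 3.2).

The last step needs a gap for the intermediate states. This is supplied by an induction on the particle number (Section 4). Only the original Hamiltonian $H$ is ever diagonalized, so edge states do not enter.

Several ingredients have precedents. Step 1 combines the weighted averaging of [16,17] with the IMS localization formula [23]. Normal ordering $H^2$ and averaging over the symmetry group is the starting point of [12,14]. The removal of one particle was used to compare pseudopotential spectra in [24,25]. The map in Step 2 is the loss channel of quantum optics, and Step 3 follows the pattern of a Campanato iteration in elliptic regularity theory [26]. To our knowledge, Steps 2 and 3 have not been used for spectral gaps before.

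## 2 Density and localization estimates

### 2.1 Notation

All vectors below have bounded particle number. They may take values in $\mathcal F\otimes\mathcal A$, where $\mathcal A$ is an auxiliary Hilbert space on which the operators act trivially. We write $\langle H\rangle_\xi=\langle\xi,H\xi\rangle$ without normalizing $\xi$, and
$$
\|\xi\|_H^2:=\|\xi\|^2+\langle H\rangle_\xi .
$$

For $x\in\mathbb C$, let $D(x)=e^{xb^*-\bar xb}$ and $\varphi_x=D(x)e_0$. With $dm(x)=d^2x/\pi$, one has $\int|\varphi_x\rangle\langle\varphi_x|\,dm(x)=1$. The second quantization $U(x)$ of $D(x)$ commutes with $H$. We abbreviate $a_{j\sigma}=a(e_{j\sigma})$, $a_\sigma(x)=a(\varphi_x\otimes\sigma)$ and $\langle x\rangle=1+|x|$.

For $u\in\mathfrak h^{\otimes r}$, define $B^*(u)$ by linear extension of
$$
B^*(f_1\otimes\dots\otimes f_r)=(r!)^{-1/2}a^*(f_1)\cdots a^*(f_r),
$$
and let $B(u)$ be its adjoint.

Write $w=\sum_{\alpha=1}^R|v_\alpha\rangle\langle v_\alpha|$, where $R\le C$, $\|v_\alpha\|\le1$, and $v_\alpha$ has angular momentum $l_\alpha\le l$. For $\nu=(s,\alpha)$ with $s\in\mathbb N_0$, put
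$$
v_\nu=\frac{c^{*s}v_\alpha}{\sqrt{s!}},\qquad
v_{x,\alpha}=D(x)^{\otimes p}v_\alpha=\sum_s e^{-p|x|^2/2}\frac{(\sqrt p\,x)^s}{\sqrt{s!}}\,v_{(s,\alpha)} .
\tag{2.1}
$$
Then
$$
W=\sum_\nu|v_\nu\rangle\langle v_\nu|=p\sum_\alpha\int|v_{x,\alpha}\rangle\langle v_{x,\alpha}|\,dm(x).
\tag{2.2}
$$
The operator $B_\nu=B(v_\nu)$ lowers $\mathcal L$ by $s+l_\alpha$ and involves only orbitals $j\le s+l$.

We collect these operators into a map $B\xi=(B_\nu\xi)_\nu\in\mathcal K\otimes\mathcal F$, where $\mathcal K=\ell^2(\mathbb N_0)\otimes\mathbb C^R$. Thus $H=B^*B$. The operator $c$ and the translations $D_c(k)=e^{kc^*-\bar kc}$ act on $\mathcal K$ through the index $s$.

For $G\in\mathcal K\otimes\mathcal F$, let $G_\alpha(x)$ be its component along the coherent state of $c$ at $\sqrt p\,x$. Then $(B\xi)_\alpha(x)=B(v_{x,\alpha})\xi$, and
$$
B^*G=p\sum_\alpha\int B^*(v_{x,\alpha})G_\alpha(x)\,dm(x),\qquad
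\|G\|^2=p\sum_\alpha\int\|G_\alpha(x)\|^2dm(x).
\tag{2.3}
$$

Finally, set $h(y)=\sum_\sigma a_\sigma^*(y)^p\,a_\sigma(y)^p$, which vanishes for fermions. The second condition on $w$ and (2.2) give
$$
\int h(y)\,dm(y)\le CH .
\tag{2.4}
$$

### 2.2 Bounds on the local density

Let $\mathcal N_Q$ count the particles in the orbitals $j\le Q$. Let $\mathcal F_{\le Q}$ be the Fock space over these orbitals.

**Lemma 2.1 (Local Density).** *Let $1\le r\le p$. Let $t>0$ be arbitrary if $r<p$, and let $t=1$ if $r=p$.*

1. *For all points $y_i$ and components $\sigma_i$,*
$$
\|a_{\sigma_1}(y_1)\cdots a_{\sigma_r}(y_r)\xi\|^2\le C_t\|\xi\|^2+t\sum_i\langle h(y_i)\rangle_\xi .
$$
2. *Suppose that $u\in\mathfrak h^{\otimes r}$ satisfies $|\langle\bigotimes_i(\varphi_{y_i}\otimes\sigma_i),u\rangle|\le\prod_i\langle y_i-x\rangle^{-3}$ for all $y_i,\sigma_i$. Then*
$$
\|B(u)\xi\|^2\le C_t\|\xi\|^2+Ct\int\langle y-x\rangle^{-3}\langle h(y)\rangle_\xi\,dm(y).
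$$
3. *For $Q\ge1$, one has $\mathcal N_Q\le C(Q+H)$ and $(\mathcal N_Q+1)^p\le CQ^p(1+H)$.*

*Proof.* 1. For fermions, the left side is at most $\|\xi\|^2$. For bosons, write $a_i=a_{\sigma_i}(y_i)$ and use the Bargmann representation of the modes involved. There $a_i^*$ is multiplication by a linear function $\zeta_i$. The product $a_1\cdots a_r$ is multiplication by $\overline{\zeta_1\cdots\zeta_r}$, followed by the orthogonal projection onto holomorphic functions. The arithmetic-geometric mean inequality therefore gives
$$
\|a_1\cdots a_r\xi\|^2\le\|\zeta_1\cdots\zeta_r\,\xi\|^2\le\frac1r\sum_i\|a_i^{*r}\xi\|^2 .
$$
With $n_i=a_i^*a_i$, the claim follows by comparing the polynomials
$$
a_i^ra_i^{*r}=(n_i+1)\cdots(n_i+r),\qquad a_i^{*p}a_i^p=n_i(n_i-1)\cdots(n_i-p+1).
$$

2. Expand $u$ in coherent states. Since $\langle y\rangle^{-3}$ is integrable, the Cauchy–Schwarz inequality and part 1 give the bound.

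3. The operator $\int_{|y|^2\le2Q+2}|\varphi_y\rangle\langle\varphi_y|\,dm(y)$ is diagonal in the orbital basis. Its $j$-th entry is the probability that a Gamma variable of mean $j+1$ is at most $2Q+2$. By Markov's inequality, this is at least $1/2$ for $j\le Q$. Taking tensor powers, and using part 1 and (2.4), we find for $1\le r\le p$
$$
\mathcal N_Q(\mathcal N_Q-1)\cdots(\mathcal N_Q-r+1)\le CQ^{r-1}(Q+H).
$$
Both claims follow. ∎

**Lemma 2.2 (States in a Disc).** *There is an integer constant $M\ge2p+2$ such that, for $N\ge MQ$ and $Q\ge1$,*
$$
\langle H\rangle_\xi\ge\delta_N\|(1-P)\xi\|^2\qquad\text{for all }\xi\in\mathcal F_{\le2Q}\otimes\mathcal A .
$$

*Proof.* We may assume that $\xi$ has a definite particle number $n$. By Lemma 2.1, $n\|\xi\|^2\le C(Q\|\xi\|^2+\langle H\rangle_\xi)$. For $M$ large and $n>MQ$, this gives $\langle H\rangle_\xi\ge\|\xi\|^2$, which suffices since $\delta_N\le1$. For $n\le MQ$, the angular momentum of $\xi$ is at most $2MQ^2\le N^2$, and the definition of $\delta_N$ applies. ∎

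### 2.3 Normal ordering

Define $B^*_{j\sigma}$ by
$$
a_{j\sigma}B^*G=\pm B^*a_{j\sigma}G+B^*_{j\sigma}G,
$$
where the minus sign occurs for fermions with $p$ odd. Thus $B_{j\sigma}^*$ creates $p-1$ particles.

Suppose that $G$ has finitely many nonzero components $G_\nu$. Wick's theorem and (2.3) give
$$
\|B^*G\|^2=\iint\big(\tau_0(x,x')+\tau_1(x,x')\big)\,dm(x)\,dm(x').
\tag{2.5}
$$
Here $\tau_0$ is the term of $B(v_{x,\alpha})B^*(v_{x',\alpha'})$ without contractions, and $\tau_1$ collects all other terms. The integrals converge absolutely, because $G_\alpha(x)$ has Gaussian decay.

**Lemma 2.3 (Contractions).** *For every $t>0$,*
$$
\iint\langle x-x'\rangle^2\,|\tau_1(x,x')|\,dm(x)\,dm(x')\le C_t\|G\|^2+t\langle H\rangle_G .
\tag{2.6}
$$
*Moreover, for every $G\in\mathcal K\otimes\mathcal F$,*
$$
\|B^*G\|^2+\sum_{j,\sigma}\|B_{j\sigma}^*G\|^2\le C\|G\|_H^2 .
\tag{2.7}
$$
*If $\Psi\in\mathcal F_{n,m}$ and $G=B\Psi$, then $\tau_0\ge0$ pointwise and*
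$$
\|B\Psi\|_H^2\le C\big(\langle H\rangle_\Psi+\|H\Psi\|^2\big).
\tag{2.8}
$$

*Proof.* Each $v_\alpha$ is a linear combination of products of the orbitals $j\le l$. Hence $\tau_1$ is a finite linear combination of terms
$$
\prod_{i=1}^r\langle D(x)f_i,D(x')f_i'\rangle\;\big\langle A'G_\alpha(x),\,A\,G_{\alpha'}(x')\big\rangle,\qquad r\ge1 .
$$
Here $f_i,f_i'$ are such orbitals. The operators $A$ and $A'$ are products of $p-r<p$ annihilators of such orbitals, translated to $x$ and $x'$ respectively.

The product of overlaps is at most $Ce^{-|x-x'|^2/4}$. Lemma 2.1 and (2.4) give $\|A\xi\|^2\le C_t\|\xi\|^2+Ct\langle H\rangle_\xi$, and the same holds for $A'$. The Cauchy–Schwarz inequality and (2.3) now prove (2.6), after renaming $t$.

In the discrete basis, the term without contractions equals $\pm\sum_{\nu,\nu'}\langle B_{\nu'}G_\nu,B_\nu G_{\nu'}\rangle$. Its modulus is at most $\langle H\rangle_G$, which bounds $\|B^*G\|^2$. The Wick expansion of $\sum_{j,\sigma}\|B^*_{j\sigma}G\|^2$ contains only terms of the type already estimated, since the sum over $j,\sigma$ supplies one contraction. This proves (2.7) when $G$ has finitely many components, and by continuity in general.

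For $G=B\Psi$, the sign in $\tau_0$ cancels against the sign from exchanging two operators $B(\cdot)$. Thus
$$
\tau_0(x,x')=p^2\sum_{\alpha,\alpha'}\|B(v_{x',\alpha'})B(v_{x,\alpha})\Psi\|^2 ,
$$
whose integral is $\langle H\rangle_G$. Since $B^*G=H\Psi$ and $\|G\|^2=\langle H\rangle_\Psi$, (2.8) follows from (2.5) and (2.6) with $t=1/2$. ∎

### 2.4 Averaging over translations

For $0<\varepsilon\le1/2$ and an integer $S\ge1/\varepsilon$, let
$$
\chi(s)=\min\Big\{1,\frac{(S-s)_+}{\varepsilon S}\Big\},\qquad H_\chi=B^*\chi B=\sum_\nu\chi(s)B_\nu^*B_\nu .
$$
This cutoff satisfies
$$
\sum_s\chi(s)\ge(1-\varepsilon)S,\qquad\sum_s(s+1)\,|\chi(s+1)-\chi(s)|^2\le2/\varepsilon .
\tag{2.9}
$$
With $\lambda:=2p+1$, we use the following quadratic functionals:
$$
I_1(\xi)=\langle H_\chi\rangle_\xi,\qquad I_2(\xi)=\|H_\chi\xi\|^2,\qquad I_3(\xi)=\|\chi B\xi\|_H^2,
$$
$$
\mathcal E_T(\xi)=\sum_{\nu:\,s\le T}\|B_\nu\xi\|^2,\qquad
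\rho_Q(\xi)=\sum_{k\ge0}(2\lambda)^{-k}\,\mathcal E_{2p\lambda^kQ}(\xi).
$$
Here $T$ and $Q\ge 1$ are integers.

Fix a normalized eigenvector $\Psi\in\mathcal F_{n,m}$ of $H$ with eigenvalue $0<E\le1$. For any functional $f$, write
$$
\overline f=\frac pE\int f\big(U(x)^*\Psi\big)\,dm(x).
$$

**Lemma 2.4 (Localization).** *One has*
$$
\overline{I_1}=\sum_s\chi(s),\qquad\overline{\mathcal E_T}=T+1,\qquad\overline{\rho_Q}\le CQ,\qquad\overline{I_3}\le C\,\overline{I_1},\qquad
\overline{I_2}\le\Big(E+\frac{C}{\varepsilon S}\Big)\overline{I_1}.
$$

*Proof.* Put $F=B\Psi$. Then $\|F\|^2=E$, and $\|F\|_H^2\le CE$ by (2.8). Translation covariance gives
$$
BU(x)^*\Psi=\big(D_c(\sqrt p\,x)^*\otimes U(x)^*\big)F .
$$
For any finitely supported function $g$ of $s$,
$$
\int D_c(\sqrt p\,x)\,g\,D_c(\sqrt p\,x)^*\,dm(x)=\frac1p\sum_sg(s).
$$
This proves the first four claims.

For the last claim, use the Weyl expansion $\chi=\int\hat\chi(k)D_c(k)\,dm(k)$, where $\hat\chi(k)=\operatorname{Tr}\big(\chi D_c(k)^*\big)$ is a radial Schwartz function [27]. The Plancherel formula and $[c,D_c(k)]=kD_c(k)$ give
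$$
\int|\hat\chi|^2dm=\sum_s\chi(s)^2,\qquad\int|k|^2|\hat\chi(k)|^2dm(k)=\|[c,\chi]\|_{\rm HS}^2\le2/\varepsilon .
\tag{2.10}
$$
Conjugation by $D_c(\sqrt p\,x)$ multiplies $D_c(k)$ by $e^{2i\sqrt p\operatorname{Im}(x\bar k)}$. Plancherel's theorem in $x$ therefore yields
$$
E\,\overline{I_2}=\int|\hat\chi(k)|^2\,Y(k)\,dm(k),\qquad Y(k):=\|B^*D_c(k)F\|^2 .
\tag{2.11}
$$
Note that $Y(0)=E^2$. By (2.7), $Y(k)\le CE$ for all $k$.

For $|k|\le1$, write $D_c(k)=e^{|k|^2/2}e^{-\bar kc}e^{kc^*}$ and insert coherent states of $c$ between the two exponentials. This gives
$$
B^*D_c(k)F=e^{|k|^2/2}\,p\sum_\alpha\int e^{2i\sqrt p\operatorname{Im}(k\bar x)}B^*(v_{x,\alpha})F_\alpha(x)\,dm(x).
$$
With the kernels of (2.5) for $G=F$, we obtain
$$
\frac{Y(k)+Y(-k)}2=e^{|k|^2}\iint\cos\!\big(2\sqrt p\operatorname{Im}(k\,\overline{(x-x')})\big)\,(\tau_0+\tau_1)\,dm\,dm .
$$
Replace the cosine by $1$. This increases the contribution of $\tau_0\ge0$. By (2.6), it changes the contribution of $\tau_1$ by at most $C|k|^2E$.

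Together with the uniform bound for $|k|>1$, this shows that $\frac12(Y(k)+Y(-k))\le E^2+C|k|^2E$ for all $k$. Now use (2.9)–(2.11) and $\chi^2\le\chi$. ∎

Each of the five functionals is the expectation of a non-negative operator that commutes with $\mathcal L$. Let $f$ be a non-negative linear combination of them. Decomposing the translates of $\Psi$ into angular momentum sectors gives the following *selection principle*:
$$
\overline f\le t\,\overline{I_1}\quad\Longrightarrow\quad
\text{there are }m'\text{ and }\Phi\in\mathcal F_{n,m'}\text{ with }I_1(\Phi)>0\text{ and }f(\Phi)\le t\,I_1(\Phi).
\tag{2.12}
$$

## 3 Reduction to a disc

### 3.1 Smooth particle loss

Fix a smooth function $\eta_0:\mathbb R\to[0,1]$ that equals $1$ on $(-\infty,0]$ and $0$ on $[1,\infty)$. For an integer $Q\ge1$ and $Q^{-1/2}\le\varepsilon\le1$, put
$$
\eta(j)=\eta_0\Big(\frac{j-Q}{\varepsilon Q}\Big),\qquad A=\eta(\ell).
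$$
Let $J=J_{Q,\varepsilon}$ be the second quantization of the isometry $f\mapsto Af\oplus(1-A^2)^{1/2}f$.

We identify the Fock space over $\mathfrak h\oplus\mathfrak h$ with $\mathcal F\otimes\mathcal F$ in such a way that $a(f\oplus0)=a(f)\otimes1$. The second factor holds the lost particles and is absorbed into the auxiliary space. The following properties are immediate.

- (J1) $J$ is an isometry, and $a(f)J=Ja(Af)$. Hence $B(u)J=JB(A^{\otimes p}u)$.
- (J2) $J$ commutes with the creation and annihilation operators of all orbitals $j\le Q$.
- (J3) The range of $J$ lies in $\mathcal F_{\le2Q}\otimes\mathcal F$.
- (J4) $J$ maps $\mathcal F_{n,m}$ into the sum of the spaces $\mathcal F_{n',m'}\otimes\mathcal F$ with $n'\le n$ and $m'\le m$.

We also need a moment bound. For $j\in\mathbb R^p$, set $\omega_x(j)=1+\sum_i\big|j_i-|x|^2\big|$, and write $\boldsymbol\ell=(\ell_1,\dots,\ell_p)$. Since $D(x)^*(\ell-|x|^2)D(x)=\ell+\bar xb+xb^*$, we have
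$$
\big\|\omega_x(\boldsymbol\ell)^\mu\,D(x)^{\otimes p}u\big\|\le C_\mu\langle x\rangle^\mu\|u\|\qquad(\mu\in\mathbb N_0)
\tag{3.1}
$$
for every $u$ built from the orbitals $j\le l+3$.

**Lemma 3.1 (Energy Cost of Particle Loss).** *Let $\beta_\nu=\eta\big((s+l_\alpha)/p\big)^p$. Then*
$$
B_\nu J\xi=J\big(\beta_\nu B_\nu\xi+r_\nu\big),\qquad
\sum_\nu\|r_\nu\|^2\le\frac{C}{\varepsilon^4}\Big(\frac{\|\xi\|^2}{Q}+\frac{\langle H\rangle_\xi}{Q^2}\Big).
$$

*Proof.* For $j\in\mathbb R^p$ with mean $\bar j$, define
$$
g(j)=\prod_i\eta(j_i)-\eta(\bar j)^p .
$$
The vector $v_\nu$ has angular momentum $s+l_\alpha$, so $A^{\otimes p}v_\nu=\beta_\nu v_\nu+g(\boldsymbol\ell)v_\nu$. By (J1), the identity holds with $r_\nu=B(g(\boldsymbol\ell)v_\nu)\xi$. By (2.2),
$$
\sum_\nu\|r_\nu\|^2=p\sum_\alpha\int\|B(u_{x,\alpha})\xi\|^2dm(x),\qquad u_{x,\alpha}:=g(\boldsymbol\ell)v_{x,\alpha}.
$$
We will show that
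$$
\Big|\Big\langle\bigotimes_i(\varphi_{y_i}\otimes\sigma_i),u_{x,\alpha}\Big\rangle\Big|\le k(x)\prod_i\langle y_i-x\rangle^{-3},\qquad
k(x):=\frac{C}{\varepsilon^2\max\{Q,|x|^2\}} .
\tag{3.2}
$$
The lemma then follows from part 2 of Lemma 2.1 and (2.4), because $\int k^2dm\le C\varepsilon^{-4}Q^{-1}$ and $\sup k^2\le C\varepsilon^{-4}Q^{-2}$.

Put $\tilde b_i=b_i-x$. Coherent states are eigenvectors of $\tilde b_i$ with eigenvalue $y_i-x$. It therefore suffices to prove
$$
\Big\|\prod_i\tilde b_i^{*\,n_i}\,u_{x,\alpha}\Big\|\le k(x)\qquad\text{for }0\le n_i\le3 .
$$
For any function $f$ of one variable,
$$
\tilde b^*f(\ell)=f(\ell-1)\,\tilde b^*+\bar x\,\big(f(\ell-1)-f(\ell)\big).
$$
Moving all factors $\tilde b_i^*$ to the right produces a bounded number of terms
$$
\bar x^{\,\mu}\,g_\mu(\boldsymbol\ell)\,D(x)^{\otimes p}u,\qquad0\le\mu\le3p .
\tag{3.3}
$$
Here $u$ is as in (3.1), with $\|u\|\le C$. The function $g_\mu$ is a finite difference of $g$ of order $\mu$, and it involves shifts by at most $3$ in each variable.

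*Case $|x|^2\le10Q$.* Derivatives of $g$ of order $\mu$ are bounded by $C(\varepsilon Q)^{-\mu}$. Both $g$ and $\nabla g$ vanish on the diagonal $j_1=\dots=j_p$. Taylor expansion at the diagonal point $j_i=|x|^2$ gives
$$
|g_\mu|\le C(\varepsilon Q)^{-2}\omega_x^{2-\mu}\qquad(\mu\le2).
$$
By (3.1), the norm of (3.3) is then at most $C(\varepsilon Q)^{-2}\langle x\rangle^2\le C/(\varepsilon^2Q)$. For $\mu>2$, the norm is at most
$$
C|x|^\mu(\varepsilon Q)^{-\mu}\le C(\varepsilon^2Q)^{-\mu/2}\le C/(\varepsilon^2Q).
$$

*Case $|x|^2>10Q$.* The function $g_\mu$ is bounded and vanishes unless $\bar j\le2Q+3$. On its support, $\omega_x\ge|x|^2/2$. Hence $|g_\mu|\le C(\omega_x/|x|^2)^{\mu+2}$, and (3.1) bounds the norm of (3.3) by $C|x|^{-2}$.

This proves (3.2). ∎

### 3.2 Removing the zero-energy background

The error in Lemma 3.1 is proportional to $\|\xi\|^2$, which may be enormous compared with the local energy of $\xi$. The next result removes this defect.

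Call a subspace $\mathcal G\subseteq\mathcal F$ *hereditary* if it is a sum of sectors $\mathcal F_{n,m}$ and contains $\mathcal F_{n',m'}$ for all $n'\le n$, $m'\le m$ whenever $(n,m)$ is one of its labels.

**Proposition 3.2 (Reduction to a Disc).** *There is a constant $C_1\ge2l+4$ with the following property. Suppose that $H\ge\theta(1-P)$ on a hereditary subspace $\mathcal G$, where $0<\theta\le1$ and $\theta Q\ge C_1$. Let $\Phi\in\mathcal G\otimes\mathcal A$ satisfy $\rho_Q(\Phi)>0$. Then there are a vector $\Xi\in\mathcal F_{\le2Q}\otimes\mathcal A'$ and an isometry $V:\mathcal F\otimes\mathcal A\to\mathcal F\otimes\mathcal A'$ such that:*

1. *$V$ commutes with the creation and annihilation operators of the orbitals $j\le Q$.*
2. *$B_\nu\Xi=VB_\nu\Phi$ whenever $s+l\le Q$.*
3. *$\theta\|(1-P)\Xi\|^2\le\langle H\rangle_\Xi\le3\rho_Q(\Phi)$.*

*Proof.* Let $Q_k=\lambda^kQ$ and $J_k=J_{Q_k,1}$. For a large integer $K$, define recursively
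$$
\Theta_K=(1-P)\Phi,\qquad\Theta_k=(1-P)J_k\Theta_{k+1}\quad(0\le k<K).
$$
Put $\Xi=J_0\Theta_1$ and $V=J_0J_1\cdots J_{K-1}$. By (J3), $\Xi$ lies in the stated space.

Since $B_\nu P=0$, property (J2) gives
$$
B_\nu\Theta_k=J_k\cdots J_{K-1}B_\nu\Phi\qquad\text{whenever }s+l\le Q_k .
\tag{3.4}
$$
Together with $B_\nu\Xi=B_\nu\Theta_0$, this proves parts 1 and 2.

By (J4), each $\Theta_k$ takes values in $\mathcal G$. Writing $X_k=\langle H\rangle_{\Theta_k}$, we therefore have $\theta\|\Theta_k\|^2\le X_k$.

Now apply Lemma 3.1 to $\Theta_{k+1}$. The coefficient $\beta_\nu$ lies in $[0,1]$ and vanishes for $s>2pQ_k$. For the remaining indices, $s+l\le Q_{k+1}$, so (3.4) applies. This gives
$$
X_k\le2\,\mathcal E_{2pQ_k}(\Phi)+C\Big(\frac{\|\Theta_{k+1}\|^2}{Q_k}+\frac{X_{k+1}}{Q_k^2}\Big)
\le2\,\mathcal E_{2pQ_k}(\Phi)+\frac{C}{\theta Q}\,X_{k+1}.
$$
Choose $C_1$ so large that the last coefficient is at most $1/(2\lambda)$. Iterating,
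$$
X_0\le2\rho_Q(\Phi)+(2\lambda)^{-K}\langle H\rangle_\Phi\le3\rho_Q(\Phi)
$$
for $K$ large enough. Since $\Theta_0=(1-P)\Xi$, this proves part 3. ∎

## 4 Proof of the finite-size criterion

Proposition 3.2 requires a gap on a subspace that contains $\Phi$. We will have one in two situations: for states with fewer particles, by induction, and for states in the finite system that defines $\delta_N$. The next lemma brings every state into one of these two situations.

### 4.1 Removing one particle

Let $M$ be as in Lemma 2.2, and let $\chi$ be the cutoff with $\varepsilon=1/2$ and $S=Q-l\ge2$.

**Lemma 4.1 (Particle Removal).** *Let $\Phi\in\mathcal F_{n,m}$ with $m+Qn>MQ^2$. Then there is a vector $\Phi'\in\mathcal F\otimes\mathfrak h$ with $n-1$ particles such that*
$$
I_1(\Phi')\ge\tfrac12I_1(\Phi),\qquad\rho_Q(\Phi')\le\rho_Q(\Phi),\qquad I_2(\Phi')\le2I_2(\Phi)+\frac CQI_3(\Phi).
$$

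*Proof.* Put $K=m+Qn$ and
$$
\Phi'=\sum_{j,\sigma}\Big(\frac{j+Q}K\Big)^{1/2}a_{j\sigma}\Phi\otimes e_{j\sigma}.
$$
Since $\sum_{j,\sigma}(j+Q)\,a_{j\sigma}^*a_{j\sigma}=\mathcal L+Q\mathcal N$, we have
$$
\|B_\nu\Phi'\|^2=\Big(1-\frac{s+l_\alpha+pQ}{K}\Big)\|B_\nu\Phi\|^2 .
$$
This gives the bound on $\rho_Q$. On the support of $\chi$, we have $s+l_\alpha\le Q$. The factor is then at least $1-(p+1)/(MQ)\ge1/2$, which gives the bound on $I_1$.

The definition of $B_{j\sigma}^*$ implies
$$
\|H_\chi a_{j\sigma}\Phi\|\le\|a_{j\sigma}H_\chi\Phi\|+\|B^*_{j\sigma}\chi B\Phi\| .
$$
Square this inequality and sum it with the weights $(j+Q)/K$. The first terms add up to $I_2(\Phi)$, because $H_\chi\Phi\in\mathcal F_{n,m}$. The second term vanishes for $j>Q$, and for $j\le Q$ its weight is at most $2/Q$. The claim follows from (2.7). ∎

### 4.2 Proof of Theorem 1.1

Let $Q=\lfloor N/M\rfloor$ and $\theta=\delta_N/(2C_2)$. The constant $C_2\ge1$ is fixed in (4.2) below and does not depend on $\theta$. If the constant in the theorem is large enough, its hypothesis implies $\theta Q\ge C_1$. In particular, $S=Q-l\ge Q/2\ge2$.

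We prove by induction on $n$ that $H\ge\theta(1-P)$ on all states with at most $n$ particles. For $n<p$ this is trivial, since $H=0$ there.

Assume that the claim holds for $n-1$ and fails for $n$. Then some sector with $n$ particles contains an eigenvector $\Psi$ with eigenvalue $0<E<\theta$.

Let $\mathcal G$ be the sum of all sectors $\mathcal F_{n',m'}$ with
$$
n'\le n-1\qquad\text{or}\qquad m'+Qn'\le MQ^2 .
$$
This subspace is hereditary. The second condition implies $n'\le N$ and $m'\le N^2$. The induction hypothesis and the definition of $\delta_N$ therefore give $H\ge\theta(1-P)$ on $\mathcal G$.

By Lemma 2.4 and (2.12), there is an $n$-particle vector $\Phi$ of definite angular momentum with $I_1(\Phi)>0$ and
$$
\frac{I_2(\Phi)}{E+1/Q}+I_3(\Phi)+\rho_Q(\Phi)\le C\,I_1(\Phi).
$$
If $\Phi\notin\mathcal G$, replace it by the vector $\Phi'$ of Lemma 4.1. In both cases we obtain $\Phi\in\mathcal G\otimes\mathcal A$ with
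$$
I_1(\Phi)>0,\qquad I_2(\Phi)\le C\Big(E+\frac1Q\Big)I_1(\Phi),\qquad\rho_Q(\Phi)\le C\,I_1(\Phi).
\tag{4.1}
$$

Since $\rho_Q(\Phi)\ge I_1(\Phi)>0$, Proposition 3.2 provides a vector $\Xi$. The operator $H_\chi$ involves only orbitals $j\le Q$. Parts 1 and 2 of the proposition thus give $I_1(\Xi)=I_1(\Phi)$ and $I_2(\Xi)=I_2(\Phi)$.

The vector $H_\chi\Xi$ is orthogonal to $\ker H$, so
$$
I_1(\Phi)=\langle H_\chi\Xi,(1-P)\Xi\rangle\le I_2(\Phi)^{1/2}\,\|(1-P)\Xi\| .
$$
Combining this with Lemma 2.2 and part 3 of Proposition 3.2, we find
$$
\delta_N\,\frac{I_1(\Phi)^2}{I_2(\Phi)}\le\delta_N\|(1-P)\Xi\|^2\le\langle H\rangle_\Xi\le3\rho_Q(\Phi).
$$
In view of (4.1), this implies
$$
\delta_N\le C_2\Big(E+\frac1Q\Big),
\tag{4.2}
$$
where $C_2$ depends only on $p,d,l,\kappa$. Hence $E\ge2\theta-1/Q\ge\theta$, which is a contradiction. The induction is complete, and $\gamma\ge\delta_N/(2C_2)$. ∎

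## 5 Convergence of the finite-size gaps

The proof of Theorem 1.1 loses a constant factor, because the disc that supports $\Xi$ is much larger than the region probed by $H_\chi$. To remove this factor, we add one more loss of particles, across a thin annulus just outside that region.

### 5.1 Tails of the interaction

A cluster with center-of-mass index $s$ is concentrated on orbitals near $s/p$. Let $\Pi$ be the projection onto the orbitals $j\le Q$.

**Lemma 5.1 (Tail Estimate).** *Let $Q^{-1/4}\le\varepsilon\le1/2$ and $\varepsilon Q\ge l$. For $s\le(1-\varepsilon)pQ$,*
$$
\big\|(1-\Pi^{\otimes p})v_\nu\big\|\le CQ^{-p-2}.
$$

*Proof.* Let $\bar\ell=p^{-1}\sum_i\ell_i$, and choose $x$ with $p|x|^2=s$. The terms in the expansion (2.1) have different angular momenta. By Stirling's formula, the coefficient of $v_\nu$ has modulus at least $(1+s)^{-1/4}/C$. Since $|\ell_i-\bar\ell|\le2\omega_x(\boldsymbol\ell)$, the bound (3.1) gives
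$$
\|(\ell_i-\bar\ell)^\mu v_\nu\|\le C_\mu(1+s)^{\mu/2+1/4}.
$$
On $v_\nu$, we have $\bar\ell=(s+l_\alpha)/p\le(1-\varepsilon/2)Q$. Hence $\ell_i>Q$ forces $\ell_i-\bar\ell\ge\varepsilon Q/2$, and
$$
\|(1-\Pi^{\otimes p})v_\nu\|\le C_\mu(\varepsilon Q)^{-\mu}Q^{\mu/2+1/4}\le C_\mu Q^{(1-\mu)/4}.
$$
Take $\mu=4p+9$. ∎

### 5.2 Proofs of Theorem 1.2 and Corollary 1.3

Let $Q=\lfloor N/M\rfloor$, and let $C_3$ be a large constant. If $\gamma Q\le C_3$, then Theorem 1.1 gives $\delta_N\le C/N$, and there is nothing more to prove. We may therefore assume $\gamma Q>C_3$ and set
$$
\varepsilon=(\gamma Q)^{-1/7},\qquad S=\lfloor(1-\varepsilon)pQ\rfloor,\qquad T=\lceil(1+\varepsilon)pQ\rceil .
$$
For $C_3$ large, $\varepsilon$ is as small as needed below. Since $\varepsilon\ge Q^{-1/7}$, the hypotheses of Lemmas 2.4, 3.1 and 5.1 hold.

*Choice of the state.* Take an eigenvector with eigenvalue $\gamma\le E\le\min\{1,\gamma+1/Q\}$. Let $E'=E+C/(\varepsilon S)$ be the factor in Lemma 2.4. Then
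$$
\gamma\le E'\le(1+C\varepsilon)\gamma .
$$
By Lemma 2.4, $\overline{\mathcal E_T}\le(1+C\varepsilon)\overline{I_1}$. The selection principle (2.12) therefore provides a vector $\Phi$ with $I_1>0$ and
$$
\frac{I_2}{E'}+\mathcal E_T+\varepsilon\,\big(I_3+\rho_{\lambda Q}\big)\le(2+C\varepsilon)\,I_1 .
\tag{5.1}
$$
Here and below, all functionals are evaluated at $\Phi$.

Apply Proposition 3.2 with $\mathcal G=\mathcal F$, with $\theta=\gamma$, and with $\lambda Q$ in place of $Q$. Let $\Theta=(1-P)\Xi$ for the resulting vector $\Xi$. Then $B_\nu\Theta=VB_\nu\Phi$ for all $s\le T$, and
$$
\gamma\|\Theta\|^2\le\langle H\rangle_\Theta\le3\rho_{\lambda Q}\le CI_1/\varepsilon .
$$

*The thin annulus.* Let $J=J_{Q,\varepsilon}$ and $\Xi_*=J\Theta$. The remainders in Lemma 3.1 satisfy
$$
\sum_\nu\|r_\nu\|^2\le\frac{C\,I_1}{\varepsilon^5\gamma Q}=C\varepsilon^2I_1 .
\tag{5.2}
$$
Since $\beta_\nu=0$ for $s>T$, it follows that
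$$
\langle H\rangle_{\Xi_*}^{1/2}\le\mathcal E_T^{1/2}+C\varepsilon I_1^{1/2}.
\tag{5.3}
$$

*A test vector.* Put $G=\chi B\Theta$ and $Z=B^*JG$. The vector $Z$ is orthogonal to $\ker H$. On the support of $\chi$ we have $\beta_\nu=1$, so (5.2) yields
$$
\operatorname{Re}\langle Z,\Xi_*\rangle=\operatorname{Re}\sum_\nu\chi(s)\,\langle B_\nu\Theta,\,B_\nu\Theta+r_\nu\rangle\ge(1-C\varepsilon)\,I_1 .
\tag{5.4}
$$

To estimate $\|Z\|$, define $\check B$ like $B$, but with $v_\nu$ replaced by $(1-\Pi^{\otimes p})v_\nu$. The operator $B^*-\check B^*$ commutes with $J$ by (J2). Since $\|B^*G\|^2=I_2$,
$$
\|Z\|\le I_2^{1/2}+\|\check B^*G\|+\|\check B^*JG\| .
$$
For $s<S$, the vectors $(1-\Pi^{\otimes p})v_\nu$ involve only orbitals $j\le\lambda Q$. For any $u\in\mathfrak h^{\otimes p}$ built from these orbitals, one has the standard bound
$$
\|B^*(u)\xi\|\le C\|u\|\,\|(\mathcal N_{\lambda Q}+1)^{p/2}\xi\| .
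$$
The map $J$ does not increase the moments of $\mathcal N_{\lambda Q}$. Moreover, $G=V\chi B\Phi$, and $V$ commutes with $\mathcal N_{\lambda Q}$. Lemma 2.1, Lemma 5.1 and the Cauchy–Schwarz inequality in $\nu$ therefore give
$$
\|\check B^*G\|+\|\check B^*JG\|\le C\,Q^{1/2}\,Q^{-p-2}\,Q^{p/2}\,I_3^{1/2}\le CQ^{-1}I_3^{1/2}.
$$
By (5.1), $I_3\le CI_1/\varepsilon$. Since $E'\ge\gamma=\varepsilon^{-7}/Q$, we conclude that
$$
\|Z\|\le E'^{\,1/2}\Big((I_2/E')^{1/2}+C\varepsilon I_1^{1/2}\Big).
\tag{5.5}
$$

*Conclusion.* The vector $\Xi_*$ takes values in $\mathcal F_{\le2Q}$. Lemma 2.2 and $PZ=0$ imply
$$
\delta_N\,|\langle Z,\Xi_*\rangle|^2\le\|Z\|^2\,\langle H\rangle_{\Xi_*}.
$$
By (5.1) and the arithmetic-geometric mean inequality, the product of the right sides of (5.3) and (5.5) is at most $(1+C\varepsilon)E'^{\,1/2}I_1$. Together with (5.4), this gives
$$
\delta_N\le(1+C\varepsilon)E'\le\gamma+C\varepsilon\gamma\le\gamma+CN^{-1/7}.
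$$
This proves Theorem 1.2. ∎

*Proof of Corollary 1.3.* Part 1 is the contrapositive of Theorem 1.1.

For part 2, $\delta_N$ is the least positive eigenvalue of a finite matrix with algebraic entries, so it can be computed exactly. Theorem 1.2 then encloses $\gamma$ in a computable interval of length $CN^{-1/7}$. If $\gamma>0$, the hypothesis of Theorem 1.1 holds for every $N\ge C/\gamma$.

For part 3, the finite matrices depend continuously on $t$ and have constant rank. Hence $\delta_N$ is continuous in $t$. By Theorem 1.2, $\delta_N$ converges to $\gamma_t$ uniformly in $t$. ∎
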